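\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts}

\title{Counterexamples to the Bethe/Calogero--Moser Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\begin{abstract}
We compare the Bethe ansatz equations of $\mathcal{N}=4$ super Yang--Mills theory with the equilibrium equations of the elliptic Calogero--Moser system. The conjectured correspondence between them fails for $\mathfrak{so}(2N)$ for every $N\geq5$: there is a curve of equilibria of which only finitely many points are limits of Bethe solutions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Two systems of equations on a power of an elliptic curve are attached to $\mathcal{N}=4$ super Yang--Mills theory. The solutions of the Bethe ansatz equations compute its superconformal index \cite{CKW,BM}. The equilibria of the elliptic Calogero--Moser system describe the vacua of its massive deformation $\mathcal{N}=1^*$ on a circle \cite{Dorey,KT}. For $\mathfrak{su}(N)$, Arabi Ardehali, Hong and Liu \cite{AHL} found continuous families of Bethe solutions and conjectured that the branches of solutions match the vacua; see also \cite{BR}.

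Fazzi and Krawczyk recently treated the algebras $B_2$ and $G_2$ \cite{FK2}. They conjectured, for every semisimple gauge algebra, a bijection between Bethe solutions and equilibria of the untwisted Calogero--Moser system \cite{FK1}. As they point out, this departs from the $\mathcal{N}=1^*$ picture when the algebra is not simply laced, because the vacua are then governed by the twisted system. For simply laced algebras the two systems coincide. We prove that the correspondence nevertheless fails in type $D_N$ for all $N\geq5$. The equilibria of types $B$, $C$ and $D$ had been studied in low rank, in part numerically, in \cite{BT1,BT2}.

Let $E$ be a complex elliptic curve with Weierstrass functions $\sigma,\zeta,\wp$ and half-periods $\omega_0=0,\omega_1,\omega_2,\omega_3$. Let $E^N_{\reg}\subset E^N$ be the open set where $u_i\neq\pm u_j$ for $i\neq j$. An \emph{equilibrium} is a critical point on $E^N_{\reg}$ of the potential
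\[
V(u)=\sum_{i<j}\big(\wp(u_i-u_j)+\wp(u_i+u_j)\big).
\]

The Bethe equations depend on chemical potentials $\Delta=(\Delta_1,\Delta_2,\Delta_3)\in\mathbf{C}^3$ with sum zero. The elliptic function
\[
S(x)=\prod_{a=1}^3\frac{\sigma(x+\Delta_a)}{\sigma(x-\Delta_a)}
\]
satisfies $S(-x)=S(x)^{-1}$ and $S(0)=-1$. A \emph{Bethe solution} is a point of $E^N_{\reg}$, with $u_i\pm u_j\neq\pm\Delta_a$ for $i\neq j$, such that
\begin{equation}\label{equ:BAE}
B_i(u):=\prod_{j\neq i}S(u_i-u_j)\,S(u_i+u_j)=1,\qquad i=1,\dots,N.
\end{equation}

The two systems are linked by letting $\Delta$ tend to zero. We put $\Delta=\epsilon\delta$, and we call the direction $\delta$ \emph{generic} if $\delta_1,\delta_2$ are linearly independent over $\mathbf{Q}$ and $\delta_1^2+\delta_2^2+\delta_3^2\neq0$. Since $\sum\Delta_a^3=3\Delta_1\Delta_2\Delta_3$, Taylor expansion near any point of $E^N_{\reg}$ gives
\begin{equation}\label{equ:limit}
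\log B_i=-\Delta_1\Delta_2\Delta_3\Big(\frac{\partial V}{\partial u_i}+O(\epsilon^2)\Big).
\end{equation}
Let $L_\delta\subset E^N_{\reg}$ be the set of limits of Bethe solutions along sequences $\epsilon\to0$, $\epsilon\neq0$. By (\ref{equ:limit}), it consists of equilibria. Other global forms of the gauge group allow signs on the right of (\ref{equ:BAE}). These add nothing to $L_\delta$, since $B_i\to1$.

We understand the correspondence to be the one given by this limit. However one treats Bethe solutions that run into a pole of $V$, it then requires the following.

\subsection*{Bethe/CM Conjecture (surjectivity).} For generic $E$ and $\delta$, every equilibrium belongs to $L_\delta$.

\medskip

For nondegenerate equilibria this follows from the implicit function theorem. Our result shows that it can fail for those which move in families.

\begin{thm}\label{result}
Let $N\geq5$. For all but finitely many elliptic curves $E$, there is an irreducible algebraic curve $\Gamma\subset E^N_{\reg}$ of equilibria such that $\Gamma\cap L_\delta$ is finite for every generic $\delta$. Thus each of the other points of $\Gamma$ has a neighborhood which contains no Bethe solution for small $\epsilon\neq0$.

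For $N=5$ no elliptic curve is excluded, and $\Gamma$ is a component of the curve
\begin{equation}\label{equ:so10}
\wp(u_j)=\wp(\omega_1)+c\,e^{2\pi ij/3}\quad(j=1,2,3),\qquad u_4=\omega_1,\quad u_5=0,\qquad c\in\mathbf{C}^*.
\end{equation}
\end{thm}

We make no claim about $D_4$ or the other root systems. The proof takes place on the locus $u_N=0$, which is fixed by the symmetry $u_N\mapsto-u_N$. On it we consider the functions
\[
\mu=\frac{\partial^2V}{\partial u_N^2}=2\sum_{j<N}\wp''(u_j),\qquad \eta=\sum_{j<N}\wp^{(4)}(u_j).
\]
Section 2 shows that $\eta$ is locally constant on $L_\delta$ wherever $\mu\neq0$ (Proposition \ref{Bethe}). Section 3 constructs a curve $\Gamma$ of equilibria on which $\mu\not\equiv0$ and $\eta$ is not constant (Proposition \ref{CM}). This curve cannot lie in the algebraic set $L_\delta$, and Theorem \ref{result} follows.

\section{The Bethe Equations of Type $D_N$}

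In this section $E$ and $N$ are arbitrary. We prove the following constraint on limits of Bethe solutions.

\begin{prop}\label{Bethe}
Let $\delta$ be generic. Then $L_\delta$ is Zariski closed in $E^N_{\reg}$. Near any point with $u_N=0$ and $\mu\neq0$, it is contained in $\{u_N=0\}$ and $\eta$ is locally constant on it.
\end{prop}

The constraint comes from three conservation laws which hold exactly, before any limit is taken.

\subsection*{Notation.} For a Bethe solution with $u_N=0$, put
\begin{equation}\label{equ:Q}
Q(x)=\sigma(x)^{2}\prod_{j<N}\frac{\sigma(u_j+x)\sigma(u_j-x)}{\sigma(u_j)^2}
=\sigma(x)^{2N}\prod_{j<N}\big(\wp(x)-\wp(u_j)\big).
\end{equation}
This function is even, its zeros are the points $\pm u_j$, and $Q(x)=x^2+O(x^4)$. For $\{a,b,c\}=\{1,2,3\}$, put
\[
m=\frac{\partial\log B_N}{\partial u_N}=2\sum_{j<N}\frac{S'(u_j)}{S(u_j)},\qquad
K_a=m\,\frac{Q(\Delta_b)\,Q(\Delta_c)}{Q(\Delta_a)}.
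\]
We call $\Delta$ \emph{admissible} if $k\Delta_a+l\Delta_b\neq0$ in $E$ whenever $a\neq b$ and $(k,l)\neq(0,0)$ are integers with $|k|\leq2N+1$ and $|l|\leq1$. If $\delta$ is generic, then $\epsilon\delta$ is admissible for all small $\epsilon\neq0$.

\begin{lem}\label{conserved}
If $\Delta$ is admissible, then $K_1,K_2,K_3$ are locally constant on the set of Bethe solutions with $u_N=0$.
\end{lem}

\textsc{Proof:} This set is algebraic. By symmetry, it suffices to show that $K_1$ is constant on each irreducible curve $Z$ in it. Let $\overline Z$ be the smooth projective model of $Z$. We show that the rational function $K_1$ has no pole at any point $z_0\in\overline Z$.

Multiplying $Q$ by a power of a local parameter at $z_0$, we get a function $\widehat Q(x,z)$ which is holomorphic for $z$ near $z_0$, with $\widehat Q(\cdot,z_0)\not\equiv0$. By (\ref{equ:Q}), $\widehat Q(x,z_0)$ is $\sigma(x)^{2N}$ times a nonzero polynomial in $\wp(x)$ of degree less than $N$. Write $h=\Delta_1$. The values $\wp(h),\dots,\wp(Nh)$ are finite and distinct. Hence $\widehat Q(\pm kh,z_0)\neq0$ for some $1\leq k\leq N$.

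The functions
\[
v(y)=\frac{Q(y-\Delta_2)\,Q(y-\Delta_3)}{Q(y)\,Q(y+h)},\qquad
R(y)=\prod_{a=1}^3\frac{Q(y+\Delta_a)}{Q(y-\Delta_a)}=\prod_{j=1}^NS(y-u_j)S(y+u_j)
\]
do not change when $Q$ is replaced by $\widehat Q$. Because $\sum\Delta_a=0$, they satisfy $v(y-h)=R(y)v(y)$. For $|n|\leq N$, define $c_n(x)$ by
\[
c_0=1,\qquad c_n(x)=S(2x+2nh)\,c_{n-1}(x).
\]
By admissibility, each $c_n$ is holomorphic and nonzero near $x=0$. Put
\[
H(x,z)=\sum_{n=-k}^{k-1}c_n(x)\,v(x+nh).
\]
Choose a small $\rho>0$ such that, for $|x|\leq\rho$ and $|n|\leq k$:
\begin{itemize}
\item $2(x+nh)\neq\pm\Delta_a$ for all $a$;
\item $x+nh$ is not a half-period unless $x=n=0$;
\item $\widehat Q(x+nh,z_0)\neq0$ if $|x|=\rho$ or $|n|=k$.
\end{itemize}
The last condition persists for $z$ near $z_0$. In particular, $\oint_{|x|=\rho}H(x,z)\,dx$ is holomorphic at $z_0$.

We evaluate this integral for $z\neq z_0$ close to $z_0$, so that $z$ gives a Bethe solution. Suppose that $Q$ vanishes at $y=x+nh$, with $|x|\leq\rho$ and $|n|\leq k$. Then $|n|<k$ and $y=\pm u_i$ for some $i$. Moreover $Q(y\pm\Delta_a)\neq0$, by the definition of a Bethe solution and the first condition on $\rho$. So no two consecutive values of $n$ give zeros at the same $x$, and the singular terms of $H$ fall into disjoint pairs
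\begin{equation}\label{equ:pair}
c_n(x)\,v(y)+c_{n-1}(x)\,v(y-h)=c_{n-1}(x)\big(S(2y)+R(y)\big)\,v(y).
\end{equation}

If $i\neq N$, then $u_i$ is not a half-period, so the pole of $v$ is simple. The Bethe equation gives
\[
R(u_i)=S(0)\,S(2u_i)\,B_i(u)=-S(2u_i),
\]
and inverting gives $R(-u_i)=-S(-2u_i)$. Hence (\ref{equ:pair}) is regular.

If $i=N$, then $x=n=0$. Near $y=0$ we have $R(y)=S(y)^2(1+my+O(y^2))$. Since $S(0)=-1$, this gives $S(2y)+R(y)=my+O(y^2)$. Also $c_{-1}(0)=-1$, and
\[
v(y)=\frac{Q(\Delta_2)Q(\Delta_3)}{Q(\Delta_1)}\,y^{-2}+O(y^{-1}).
\]
The residue of (\ref{equ:pair}) is therefore $-K_1$.

Thus the integral equals $-2\pi iK_1$, and $K_1$ is holomorphic at $z_0$. As $\overline Z$ is compact, $K_1$ is constant. \qed

\medskip

\textsc{Proof of Proposition \ref{Bethe}:} Let $D$ be a small disc around $\epsilon=0$. Let $\mathcal{B}\subset E^N\times D$ be the set of pairs $(u,\epsilon)$ with $\epsilon\neq0$ and $u$ a Bethe solution for $\epsilon\delta$. Clearing denominators in (\ref{equ:BAE}) shows that $\mathcal{B}$ is the difference of two closed analytic subsets. So its closure $\overline{\mathcal{B}}$ is analytic, and has no component inside $\{\epsilon=0\}$. The fiber of $\overline{\mathcal{B}}$ over $0$ is algebraic by Chow's theorem, and its intersection with $E^N_{\reg}$ is $L_\delta$. This proves the first assertion.

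Now work in a small neighborhood $\Omega$ of a point with $u_N=0$ and $\mu\neq0$, shrinking $D$ as needed. Put
\[
d=\Delta_1\Delta_2\Delta_3,\qquad X_a=\Delta_a^2,\qquad p=X_1+X_2+X_3.
\]
The function $\log B_N$ is odd in $u_N$. By (\ref{equ:limit}), it equals $d\,u_N$ times a holomorphic unit on $\Omega\times D$. So every Bethe solution in $\Omega$ has $u_N=0$ and $m\neq0$.

By (\ref{equ:Q}), we can write $Q(x)=\sigma(x)^2e^{-F(x^2)}$ for small $x$, where
\[
F(X)=\sum_{k\geq1}a_kX^k,\qquad a_k=\frac{2}{(2k)!}\sum_{j<N}\wp^{(2k-2)}(u_j).
\]
In particular $a_3=\eta/360$. We have $\sum\Delta_a=0$, $\sum\Delta_a^3=3d$ and $\sum\Delta_a^5=\frac52pd$. Hence
\begin{align*}
m&=2\sum_{a}\sum_{j<N}\big(\zeta(u_j+\Delta_a)-\zeta(u_j-\Delta_a)\big)=-4\sum_a\Delta_aF'(X_a)\\
&=-24\,d\,\Big(a_2+\frac54\,p\,a_3+O(\epsilon^4)\Big).
\end{align*}

Fix $\epsilon\neq0$. Up to nonzero factors depending only on $\Delta$,
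\[
K_a/K_b=e^{2F(X_a)-2F(X_b)},\qquad K_1=m\,e^{F(X_1)-F(X_2)-F(X_3)}.
\]
By Lemma \ref{conserved}, the differences $F(X_a)-F(X_b)$ and the product $me^{-F(X_1)}$ are locally constant on the Bethe solutions in $\Omega$. The $X_a$ are distinct because $\delta$ is generic. So the same is true of the following three functions, in which brackets denote divided differences:
\begin{align*}
I_1&=F[X_1,X_2]=a_1+O(\epsilon^2),\\
I_2&=F[X_1,X_2,X_3]=a_2+p\,a_3+O(\epsilon^4),\\
I_3&=-\frac{m}{24\,d}\,e^{X_1I_1-F(X_1)}=a_2+\frac54\,p\,a_3+O(\epsilon^4).
\end{align*}
The last line uses $X_1I_1-F(X_1)=O(\epsilon^4)$. All three are holomorphic on $\Omega\times D$, and $p$ is a nonzero multiple of $\epsilon^2$. Therefore
\[
J=\frac4p\,(I_3-I_2)=a_3+O(\epsilon^2)
\]
is holomorphic on $\Omega\times D$ and locally constant on each fiber of $\mathcal{B}\cap(\Omega\times D)$.

Let $\mathcal{T}$ be the normalization of an irreducible component of $\overline{\mathcal{B}}\cap(\Omega\times D)$. We have shown that $dJ\wedge d\epsilon=0$ on its smooth locus. At a general point of any component of the divisor $\{\epsilon=0\}$, the space $\mathcal{T}$ is smooth and $\epsilon=t^l$ for some coordinate function $t$. There $dJ\wedge dt=0$, so $J$ is a function of $t$ alone. It follows that $a_3=J|_{\epsilon=0}$ is constant on each irreducible component of $L_\delta\cap\Omega$. \qed

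\section{The Calogero--Moser Equilibria of Type $D_N$}

We now produce equilibria which violate the constraint of Proposition \ref{Bethe}.

\begin{prop}\label{CM}
Let $N\geq5$. For all but finitely many $E$, there is an irreducible algebraic curve $\Gamma$ of equilibria with $u_{N-1}=\omega_1$ and $u_N=0$, on which $\mu\not\equiv0$ and $\eta$ is not constant. For $N=5$ this holds for every $E$, with $\Gamma$ a component of (\ref{equ:so10}).
\end{prop}

The curve will issue from a singular configuration in which four particles sit at $0$. We first attach a differential equation to such configurations and study its monodromy.

\subsection*{Notation.} Let $\nu\in\{2,4\}$. We say that $u\in E^N$ has \emph{type $\nu$} if $\nu^2/4$ of its coordinates equal $0$, one equals $\omega_1$, and the others $y_1,\dots,y_n$ are not half-periods and satisfy $y_i\neq\pm y_j$. We call it \emph{balanced} if $y$ is a critical point of
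\[
V_\nu(y)=\sum_{i<j}\big(\wp(y_i-y_j)+\wp(y_i+y_j)\big)+\sum_i\Big(\frac{\nu^2}2\wp(y_i)+2\wp(y_i-\omega_1)\Big).
\]
A balanced configuration of type $2$ is an equilibrium, since $\partial V/\partial u_i$ vanishes by symmetry when $u_i$ is a half-period.

To $u$ we attach the equation
\begin{equation}\label{equ:ODE}
\psi''=(U-\lambda)\psi,\qquad U(x)=-\wp(2x)+2\sum_{j=1}^N\big(\wp(x-u_j)+\wp(x+u_j)\big).
\end{equation}
Equivalently, $U=-\wp(2x)-2(\log\Theta)''$ with $\Theta(x)=\prod_j\sigma(x-u_j)\sigma(x+u_j)$. In the coordinate $t=x-y_i$,
\[
U=2t^{-2}+\mathrm{const}+2\,\frac{\partial V_\nu}{\partial y_i}\,t+O(t^2).
\]
Substituting a Laurent series shows that, for any given $\lambda$, all solutions are meromorphic at $y_i$ if and only if $\partial V_\nu/\partial y_i=0$. In that case they have the form $bt^{-1}+O(t)$, so their squares have no residue at $y_i$.

In the coordinate $t=x-\omega_r$, the potential is even, with leading term $(\nu_r^2-\frac14)t^{-2}$, where
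\[
(\nu_0,\nu_1,\nu_2,\nu_3)=(\nu,2,0,0).
\]
There is a unique solution $\phi_r=t^{1/2+\nu_r}(1+O(t^2))$, and it is entire in $\lambda$. For $r=0,1$, the Frobenius recursion determines a finite sum
\[
\chi_r=\sum_{k<\nu_r}b_k(\lambda)\,t^{1/2-\nu_r+2k},\qquad b_0=1,\quad\deg b_k=k,
\]
such that
\begin{equation}\label{equ:P}
\chi_r''-(U-\lambda)\chi_r=-P_r(\lambda)\,t^{\nu_r-3/2}+O(t^{\nu_r+1/2}).
\end{equation}
Here $P_r$ is a polynomial of degree $\nu_r$. A second solution is then
\begin{equation}\label{equ:second}
\chi_r+\frac{P_r(\lambda)}{2\nu_r}\,\phi_r\log t+t^{1/2+\nu_r}\cdot(\text{a power series in }t^2).
\end{equation}
For $r=2,3$, a second solution is $\phi_r\log t+t^{1/2}\cdot(\text{a power series in }t^2)$, and we put $P_r=1$.

A nonzero solution without a logarithm at $\omega_r$ is called \emph{small} there if it is a multiple of $\phi_r$, and \emph{large} otherwise. Large solutions exist only at the roots of $P_r$. Finally, put
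\[
\mu_r=2\sum_{u_j\neq\omega_r}\wp''(u_j-\omega_r).
\]
For type $2$ we have $\mu_0=\mu$.

\begin{lem}\label{local}
Let $r\in\{0,1\}$.
\begin{enumerate}
\item If $\phi$ solves (\ref{equ:ODE}) for $\lambda=\lambda_0$ and is large at $\omega_r$, then $\Res_{\omega_r}\phi^2\,dx\neq0$ if and only if $\lambda_0$ is a simple root of $P_r$.
\item If $\nu_r=2$, then $P_r$ has distinct roots if and only if $\mu_r\neq0$.
\end{enumerate}
\end{lem}

\textsc{Proof:} (1) Scale $\phi$ so that $\phi=\chi_r+O(t^{1/2+\nu_r})$. Differentiate (\ref{equ:P}) in $\lambda$ at $\lambda_0$ and multiply by $\phi$. With a dot for the $\lambda$-derivative, we get
\[
(\phi\dot\chi_r'-\phi'\dot\chi_r)'+\phi\chi_r=-\dot P_r(\lambda_0)\,t^{-1}+O(t).
\]
Since $\phi\chi_r=\phi^2+O(t)$, the residue of $\phi^2\,dx$ is $-\dot P_r(\lambda_0)$.

(2) Write $U=\frac{15}4t^{-2}+U_0+U_2t^2+\cdots$. The recursion gives $b_1=-(U_0-\lambda)/4$ and $P_r=U_2-(U_0-\lambda)^2/4$. The coefficient of $t^2$ in $4\wp(t)-\wp(2t)$ is zero, so $U_2=\mu_r$. \qed

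\medskip

Suppose that $u$ is balanced. Equation (\ref{equ:ODE}) descends to $E/\pm1=\mathbf{P}^1$, and has nontrivial local monodromy only at the four branch points. Continue the $\phi_r$ to a base point along a standard system of paths. Let $W$ denote the Wronskian in $x$, and put $W_{rs}=W(\phi_r,\phi_s)$. These are entire functions of $\lambda$.

Since all $\nu_r$ are even, the monodromy at $\omega_r$ is $iT_r$ with $T_r$ unipotent. By (\ref{equ:second}) and its analogue for $r=2,3$,
\[
T_r\psi=\psi+\gamma_rP_r(\lambda)\,W(\psi,\phi_r)\,\phi_r
\]
for nonzero constants $\gamma_r$. Hence
\[
\tr(T_rT_s)=2-\gamma_r\gamma_sP_rP_sW_{rs}^2.
\]
The relation $T_0T_1T_2T_3=1$ in $SL_2$ gives $\tr(T_0T_1)=\tr(T_2T_3)$, that is,
\begin{equation}\label{equ:trace}
\gamma_0\gamma_1P_0P_1W_{01}^2=\gamma_2\gamma_3W_{23}^2.
\end{equation}

\begin{lem}\label{deform}
Let $u$ be balanced and let $\lambda_0$ be a root of $P_0$. Put $\phi=\phi_2|_{\lambda=\lambda_0}$.
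\begin{enumerate}
\item The solution $\phi$ has no logarithms, and $\phi^2\,dx$ descends to a rational form on $\mathbf{P}^1$. Its residues vanish, except possibly at $\omega_0$ and $\omega_1$.
\item If these two residues vanish as well, then $\phi^2=f'$ for an even elliptic function $f$. For small $s$, put
\[
U_s=U-2\big(\log(1+sf)\big)''.
\]
Then for $\lambda\neq\lambda_0$, every solution of $\psi''=(U_s-\lambda)\psi$ is locally meromorphic away from the half-periods.
\end{enumerate}
\end{lem}

\textsc{Proof:} (1) At $\lambda_0$ we have $T_0=1$, and $W_{23}=0$ by (\ref{equ:trace}). So $\phi$ is fixed by $T_0$, $T_2$ and $T_3$, and therefore by $T_1$. Each of the four loops changes the sign of both $\phi^2$ and $dx$, so their product descends. It is regular at $\omega_2$ and $\omega_3$, and we saw above that it has no residue at the $y_i$.

(2) A rational form on $\mathbf{P}^1$ without residues is exact, which gives $f$. Put $\xi=\phi/(1+sf)$. Then $U_s=U-2s(\phi\xi)'$, and differentiating twice gives $\xi''=(U_s-\lambda_0)\xi$. For a solution $\psi$ of (\ref{equ:ODE}), put
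\[
g=\frac{\phi\psi'-\phi'\psi}{\lambda_0-\lambda},\qquad\psi_s=\psi-s\,\xi g.
\]
Then $g'=\phi\psi$, and so
\[
\psi_s''-(U_s-\lambda)\psi_s=s\,\xi\big(\phi'\psi-\phi\psi'+(\lambda_0-\lambda)g\big)=0.
\]
If $\psi_s=0$, then $g'=sf'g/(1+sf)$. So $g$ is a multiple of $1+sf$ and $\psi$ is a multiple of $\phi$, which forces $\psi=0$ because $\lambda\neq\lambda_0$. Thus the $\psi_s$ are all the solutions of the new equation. They are meromorphic wherever $\phi$ and $\psi$ are. \qed

\medskip

\textsc{Proof of Proposition \ref{CM}:} We proceed in four steps.

\emph{The starting configuration.} Let $n=N-5$. We claim that, for all but finitely many $E$, there is a balanced configuration $u$ of type $4$ such that $y$ is a nondegenerate critical point of $V_4$ and $\mu_1\neq0$.

First let the period lattice be rectangular, with $\omega_1>0$. On the real axis, $\wp$ and $\wp''$ are positive away from their poles. So $V_4$ has positive definite Hessian on the simplex $0<y_1<\dots<y_n<\omega_1$, and tends to $+\infty$ at its boundary. Its minimum is a nondegenerate critical point, and $\mu_1>0$ there. The curves in the Legendre family for which the claim holds form a constructible set. We have just shown that this set is infinite, so its complement is finite.

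If $N=5$, there are no $y_i$, and $\mu_1=8\wp''(\omega_1)$ is nonzero for every $E$.

\emph{The choice of $\lambda_0$.} Fix such a $u$. By Lemma \ref{local}(2), the quadratic $P_1$ has distinct roots. For each root of $P_0$, the two residues in Lemma \ref{deform}(1) have sum zero. If they are nonzero, then $\phi$ is large at both points. By Lemma \ref{local}(1), the root is then a simple root of both $P_0$ and $P_1$. Since $\deg P_0=4$ and $\deg P_1=2$, this cannot happen for every root of $P_0$. We fix a root $\lambda_0$ for which the residues vanish, and take $f$ as in Lemma \ref{deform}(2).

As $P_1$ has only simple roots, Lemma \ref{local}(1) shows that $\phi$ is small at $\omega_1$. Hence $f$ has at most simple poles at the $\pm y_i$, a pole of order at most $6$ at $0$, and no other poles. Since $\Theta$ vanishes to order $8$ at $0$, the function
\[
\Theta_s=\Theta\cdot(1+sf)
\]
is entire and even, with the same quasi-periodicity as $\Theta$. Its zeros $\pm u_j(s)$ define a configuration $u(s)$, up to order and signs. This configuration tends to $u$ as $s\to0$, and its potential is $U_s$.

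Suppose that $\phi$ were small at $0$ too. Then $f$ would be regular at $0$, and $u(s)$ would have type $4$ for small $s$. It would be balanced by Lemma \ref{deform}(2), and different from $u$ for $s\neq0$ because $f$ is not constant. This contradicts the nondegeneracy of $y$. So $\phi$ is large at $0$. This gives
\begin{equation}\label{equ:large}
f=\kappa x^{-6}+O(x^{-4})\quad\text{with }\kappa\neq0,\qquad\text{and}\qquad W_{01}(\lambda_0)\neq0.
\end{equation}

\emph{The curve.} Let $s\neq0$ be small. By (\ref{equ:large}), $\Theta_s$ has a double zero at $0$ and six simple zeros nearby, with $x^6\sim-\kappa s$. It keeps its double zero at $\omega_1$, and has one simple zero near each $\pm y_i$. So $u(s)$ has type $2$. It is balanced by Lemma \ref{deform}(2), and is therefore an equilibrium. Since $\wp^{(4)}(x)\sim120x^{-6}$, we have
\[
\eta(u(s))\sim-\frac{360}{\kappa s}\qquad(s\to0).
\]

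The pencil $\Theta_s$ is a line in $\operatorname{Sym}^N(E/\pm1)=\mathbf{P}^N$. Let $\Gamma$ be an irreducible component of its preimage in $E^N_{\reg}$ on which $u_{N-1}=\omega_1$ and $u_N=0$. It contains infinitely many equilibria, so it consists of equilibria. By the last formula, $\eta$ is not constant on it.

If $N=5$, the only pole of $f$ is at $0$, and $f'=\phi^2$ vanishes to order $5$ at $\omega_1$. Hence $f=\kappa(\wp-\wp(\omega_1))^3$ up to an additive constant, which gives (\ref{equ:so10}).

\emph{Nonvanishing of $\mu$.} By (\ref{equ:large}) and (\ref{equ:trace}), $W_{23}\not\equiv0$ for $u$. So $\tr(T_2T_3)\neq2$ for some $\lambda$. Up to sign, this is the trace of the monodromy along a fixed loop avoiding the singularities, so it varies continuously with $s$. Hence $W_{23}\not\equiv0$ for $u(s)$ when $s\neq0$ is small.

Now apply (\ref{equ:trace}) to $u(s)$, whose polynomials $P_0$ and $P_1$ are both quadratic. It shows that every zero of $P_0P_1$ has even order. We have $\mu_1(u(s))\neq0$ by continuity, so $P_1$ has distinct roots. Therefore $P_0$ has the same two roots, and Lemma \ref{local}(2) gives $\mu(u(s))=\mu_0(u(s))\neq0$. \qed

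\begin{rem}
The pairwise cancellation of poles in Lemma \ref{conserved} is the mechanism behind Krichever's wave solutions for the discrete equation in \cite{Krichever}. Here it is applied with the coefficients $c_n$, and the conserved quantities come from its failure at the double zero of $Q$. The description of equilibria by potentials with trivial monodromy goes back to \cite{AMM,DG}; see \cite{Takemura} for elliptic potentials with extra poles at the half-periods. The transformation in Lemma \ref{deform}(2) is the classical double commutation method \cite{GT}. A curve of equilibria for the twisted system of type $B_2$ was described in \cite{BT2}.
\end{rem}

\end{document}
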